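\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Pa}{\mathrm P}
\newcommand{\MW}{\mathrm{MW}}

\title{Non-abelian Painlev\'e systems with rational Okamoto integrals\\ of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bobrova and Sokolov listed the non-abelian Painlev\'e systems whose autonomous versions have a first integral, of a prescribed polynomial form, that reduces to the Okamoto Hamiltonian. We allow the integral to be an arbitrary non-commutative rational function. For generic parameters we obtain complete lists of types $\Pa_6-\Pa_2$, in classes of systems that contain theirs. The 18 known $\Pa_6$ systems are joined by exactly 16 more, whose integrals are not polynomial and are given explicitly. We also treat all polynomial Hamiltonians in the plane with a holomorphic time form. Such a Hamiltonian has a non-abelian lift if and only if its level curves are elliptic with non-zero Mordell--Weil group.
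\end{abstract}

\section{Introduction}

Each Painlev\'e equation is equivalent to a system $f(z)u_z=h_v$, $f(z)v_z=-h_u$ with a polynomial $h$ \cite{O80}. For $\Pa_6-\Pa_2$ one can take
\begin{equation}\label{h}
h=A(u)v^2+B(u)v+eu,\qquad A=\sum_{i\le3}a_iu^i,\quad B=\sum_{i\le2}b_iu^i,
\end{equation}
where, in the notation of \cite{BS1},
\[
\begin{array}{c|c|c|c}
&A&B&e\\\hline
\Pa_6&u(u-1)(u-z)&-\kappa_1u^2+(\kappa_2+\kappa_4z)u+(\kappa_1-\kappa_2-\kappa_4)z&-\kappa_3\\
\Pa_5&u(u-1)^2&-\kappa_1u^2+(\kappa_1+\kappa_2+\kappa_4z)u-\kappa_2&-\kappa_3\\
\Pa_4&u&-u^2-2zu+\kappa_2&-\kappa_3\\
\Pa_3'&u^2&\kappa_2u^2+\kappa_1u+\kappa_4z&\kappa_3\\
\Pa_2&1/2&-u^2-z/2&-\kappa_3
\end{array}
\]
Freezing $z$ gives the auxiliary system $u_t=h_v$, $v_t=-h_u$, which conserves $h$. From now on $z$ is a parameter. We ask when this conservation law survives for non-commuting $u$ and $v$.

\begin{definition}
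A \emph{lift} of $h$ consists of a system $u_t=Du$, $v_t=Dv$ and an element $J$ with $DJ=0$, where $Du,Dv,J$ are non-commutative rational functions that reduce to $h_v,-h_u,h$ when $u$ and $v$ commute. We call $J$ an \emph{Okamoto integral} of $D$.
\end{definition}

Bobrova and Sokolov \cite{BS1} introduced this notion in the polynomial case. They found all lifts in which each scalar monomial, both in the system and in the integral, is replaced by a combination of its rearrangements. There are $18,10,6,8,2$ of types $\Pa_6,\Pa_5,\Pa_4,\Pa_3',\Pa_2$, and none of type $\Pa_1$. These lists miss the Hamiltonian systems \cite{Kaw}, the equation $\Pa_2^2$ of \cite{AS} and six $\Pa_4$ systems of \cite{BS3}. In \cite{BS2} the same authors therefore replaced the integral by a higher symmetry of a fixed degree. By computer algebra they found $16,8,6,4,2$ further non-Hamiltonian systems, which have no Okamoto integral in the sense of \cite{BS1}.

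We put no restriction on the integral. For a finite list some restriction on the system is unavoidable, because all the derivations $D+[J^k,\cdot\,]$ conserve $J$. We call a polynomial system of type $\Pa_6$ or $\Pa_5$ \emph{standard} if $\deg_vDu\le1$ and $\deg_vDv\le2$; the degree in $u$ is arbitrary. For $\Pa_4,\Pa_3',\Pa_2$, standard means obtained by rearranging monomials as above. Generic parameters are specified in Section~\ref{s:surf}.

\begin{theorem}\label{T1}
For generic parameters, a standard system has a rational Okamoto integral if and only if it belongs to the lists of \cite{BS1} or to the list in Appendix~\ref{app}. The integral is unique, and it is polynomial exactly in the first case. The numbers of systems are
\[
\begin{array}{l|ccccc}
&\Pa_6&\Pa_5&\Pa_4&\Pa_3'&\Pa_2\\\hline
\text{polynomial integral}&24\ (18)&14\ (10)&6&8&2\\
\text{non-polynomial integral}&26\ (16)&14\ (8)&6&4&2
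\end{array}
\]
\end{theorem}

Some $\Pa_6$ and $\Pa_5$ systems depend on an ordering of the roots $\rho,\rho'$ of $x^2+b_2x+e$. The numbers in brackets count the two orderings once, as in \cite{BS1}. The second row agrees with the numbers of additional systems in \cite{BS2}. We have not compared the lists term by term, and we do not claim these systems as new. What is new is their integrals and the completeness statement.

\begin{example}
The system $u_t=v-u^2-\frac z2$, $v_t=3vu-uv+\kappa_3$ corresponds to $\Pa_2^2$. It has the Okamoto integral
\[
J=\kappa_3\,v\,(\kappa_3-[u,v])^{-1}\bigl(\tfrac12v-u^2-\tfrac z2\bigr)-\kappa_3u .
\]
\end{example}

The proof uses the Mordell--Weil group $\MW$, that is, the group of $\C(c)$-points of the Jacobian of the curve $h=c$. In Section~\ref{s:tri} we attach to each lift a non-zero element of $\MW$, its \emph{type}. The type governs the evolution of $[u,v]$ on triangular $2\times2$ matrices. It also gives information when the system is unrestricted.

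\begin{theorem}\label{T2}
For generic parameters, the types of polynomial systems of arbitrary degree with a rational Okamoto integral are exactly the non-zero elements of $\MW$ of height at most $2$. There are $48,26,12,12,4$ of them for $\Pa_6,\Pa_5,\Pa_4,\Pa_3',\Pa_2$.
\end{theorem}

\begin{theorem}\label{T3}
Let $h\in\C[u,v]$ be a polynomial whose general level curve is irreducible, and suppose that $dt=du/h_v$ is holomorphic on the smooth compactification of this curve. Then $h$ has a lift if and only if the curve has genus one and $\MW\ne0$.
\end{theorem}

For instance, $v^2+V(u)$ with $\deg V\ge3$ has a lift exactly when $\deg V=4$. Thus $\Pa_1$ has no lift of any degree. A polynomial of degree $d\ge3$ whose leading form has no multiple factors has a lift exactly when $d=3$.

Theorem~\ref{T3} is proved in Sections~\ref{s:tri} and~\ref{s:ex}, and Theorems~\ref{T1} and~\ref{T2} in Section~\ref{s:P}. From \cite{BS1} we use only that the systems listed there have the stated integrals. Standard facts on elliptic surfaces are taken from \cite{CD,Mir,OSh}.

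\subsection{Non-abelian rational functions}

Let $\cA=\C\langle u,v\rangle$ and $C=[u,v]$. Let $\cB\supset\cA$ consist of the expressions obtained by addition, multiplication and inversion of expressions $F$ whose scalar reduction $\bar F\in\C(u,v)$ is non-zero. Two expressions are identified if they agree on general matrices of every size. ``Rational'' means belonging to $\cB$.

We use a concrete form of the commutator expansion (cf.\ \cite{Kap}). Let $u,v$ be upper triangular, with diagonal points $P_i=(u_i,v_i)$, $0\le i\le k$, in general position. If $u$ is diagonal, then
\[
F_{0k}=\sum_{0=i_0<\dots<i_l=k}F^{[l]}(P_{i_0},\dots,P_{i_l})\,C_{i_0i_1}\cdots C_{i_{l-1}i_l}
\]
for certain rational functions $F^{[l]}$, with $F^{[0]}=\bar F$. Indeed, this holds for the generators, with $v^{[1]}=1/(u_0-u_1)$, and it is inherited by sums, products and inverses. The denominators are products of differences $u_i-u_j$ and of polynomials in a single $P_i$. Put $I_k=\{F: F^{[l]}=0\text{ for }l<k\}$.

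Every monomial is a sum of terms $f_0Cf_1\cdots Cf_k$ of the same bidegree, in which each $f_i$ has the form $u^av^b$. Such a term lies in $I_k$ and has $k$-th coefficient $\prod f_i(P_i)$. Hence $I_k\cap\cA$ is spanned by the terms with at least $k$ factors $C$.

For general triangular $2\times2$ matrices, $F_{01}=\partial_uF\,u_{01}+\partial_vF\,v_{01}$. The functions $\partial_uF,\partial_vF$ of $(P_0,P_1)$ are regular when both points lie in a suitable Zariski open set, and they equal $\bar F_u,\bar F_v$ for $P_0=P_1$. They satisfy
\begin{equation}\label{fox}
(u_0-u_1)\partial_uF+(v_0-v_1)\partial_vF=\bar F(P_0)-\bar F(P_1),\qquad F^{[1]}=\frac{\partial_vF}{u_0-u_1}.
\end{equation}
Let $X$ be the field $h_v\,\partial/\partial u-h_u\,\partial/\partial v$ acting on all the $P_i$ simultaneously, and put $h_i=h(P_i)$. For a system $D$ that reduces to this field, put $\omega=(DC)^{[1]}$.

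\begin{lemma}\label{L1}
Let $k\ge1$.

{\rm(a)} If $F\in I_k$, then $DF\in I_k$ and $(DF)^{[k]}=\bigl(X+\sum_{i=1}^k\omega(P_{i-1},P_i)\bigr)F^{[k]}$.

{\rm(b)} If $E$ is a derivation with $Eu,Ev\in I_k$, then $EF\in I_k$ for all $F$, and
\[
(EF)^{[k]}=\partial_uF(P_0,P_k)\,(Eu)^{[k]}+\partial_vF(P_0,P_k)\,(Ev)^{[k]}.
\]

{\rm(c)} $\bigcap_kI_k=0$.
\end{lemma}

\begin{proof}
(a) The equality $F_{0k}=F^{[k]}C_{01}\cdots C_{k-1,k}$ is invariant under unipotent conjugation, so it also holds for non-diagonal $u$. Differentiate it along the flow, which preserves triangular matrices.

(b) The element $EF$ is a sum of terms $G\,Eu\,G'$ and $G\,Ev\,G'$. The outer factors contribute $\bar G(P_0)\bar G'(P_k)$.

(c) An element of the intersection vanishes on all triangular pairs in its domain. Its Taylor coefficients at a scalar point are determined by strictly triangular perturbations, so they are all zero.
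\end{proof}

\section{The type of a lift}\label{s:tri}

Let $h$ be as in Theorem~\ref{T3}. Let $\Gamma$ be the smooth projective model of $h=c$ over $\C(c)$.

\begin{proposition}\label{P1}
If $h$ has a lift, then $\Gamma$ has genus one, and
\begin{equation}\label{om}
\omega=r(P_0)-r(P_1)\quad\text{on }\Gamma\times\Gamma,
\end{equation}
where $r\,dt$ has only simple poles, with integer residues. The divisor $n$ of these residues has a non-zero class in $\MW$.
\end{proposition}

This class is the \emph{type} of the lift.

\begin{proof}
Let $\varphi$ be the restriction of $J^{[1]}$ to $h_0=h_1$. There $J_{01}=\varphi\,C_{01}$, whether or not $u$ is diagonal. Since $J_{01}$ is conserved,
\begin{equation}\label{phi}
(X+\omega)\varphi=0,\qquad \varphi=\frac{\partial_vJ}{u_0-u_1}=-\frac{\partial_uJ}{v_0-v_1}.
\end{equation}
Apart from fibres of the two projections, the only pole of $\varphi$ on $\Gamma\times\Gamma$ is the diagonal $\Delta$. Near it $\varphi=(t_0-t_1)^{-1}(1+O(t_0-t_1))$. Thus
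\[
\dv\varphi=\Sigma-\Delta-n\times\Gamma-\Gamma\times n',
\]
where $\Sigma\ge0$ contains neither fibres nor $\Delta$.

By \eqref{fox} applied to $DC$, the function $\omega$ has no pole along a component of $\Sigma$. So \eqref{phi} shows that $X$ is tangent to these components, that is, $dt_0=dt_1$ on them. The correspondence $\Sigma$, taken in either direction, therefore multiplies $dt$ by its degree over the target. Principal divisors and fibres act as zero on holomorphic differentials, so $\Sigma$ acts on them as the identity. Hence both degrees are $1$, and $\Sigma$ is the graph of a non-trivial automorphism that fixes all holomorphic differentials.

In genus at least two there is no such automorphism: it would preserve the canonical map, and the hyperelliptic involution acts by $-1$. So the genus is one and the automorphism is a non-zero translation. Restricting $\dv\varphi$ to $P_1=\mathrm{const}$ shows that this translation is $\pm[n]$.

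Finally, $\omega=-X\varphi/\varphi$ has only simple poles, along $n\times\Gamma$ and $\Gamma\times n'$, and their residues are the multiplicities of $n$ and $n'$. So it is a sum of a function of $P_0$ and a function of $P_1$. It vanishes on $\Delta$, which gives \eqref{om}.
\end{proof}

\begin{remark}
Hamiltonian systems conserve $C$, so they have $\omega=0$. Hence they have no rational Okamoto integral.
\end{remark}

\section{Existence of lifts}\label{s:ex}

\subsection{Pencils of biquadratic polynomials}

Ratios of biquadratic polynomials are the invariants of QRT maps \cite{Dui}. We show that all of them lift. An \emph{ordered biquadratic} is a polynomial $N=\sum_{i,j\le2}n_{ij}x^iy^j$ in non-commuting variables $x,y$.

\begin{proposition}\label{P2}
Let $M$ and $N\ne0$ be ordered biquadratics, and let $h=\bar M/\bar N$. Then $J=MN^{-1}$ is a first integral of a rational system that reduces to $x_t=\bar Nh_y$, $y_t=-\bar Nh_x$.
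\end{proposition}

The Hamiltonian of Kontsevich's system \cite{WE} is conjugate to such a ratio, with $N=xy$. The proof below follows the bi-Hamiltonian scheme. It uses a linear family of skew brackets in the spirit of \cite{VdB,OSo}, but it needs no Jacobi identity.

\begin{proof}
\emph{Step 1: notation.} Write $N=\sum\alpha_j(x)y^j=\sum x^i\beta_i(y)$. Put $N_x=\beta_1+2x\beta_2$, $N_y=\alpha_1+2\alpha_2y$ and $N_{xy}=\alpha_1'+2\alpha_2'y$. The derivation $(x,y)\mapsto(\xi,\eta)$ sends $N$ to
\[
dN(\xi,\eta)=\xi N_x+N_y\eta+[x,\xi]\beta_2+\alpha_2[\eta,y].
\]
Let $D_N$ be the derivation $(N_y,-N_x)$. Then $D_NN=2\alpha_2[x,y]\beta_2-2\alpha_2[x,y]\beta_2=0$. By polarization,
\begin{equation}\label{pol}
D_NM=-D_MN .
\end{equation}

The transpose of an operator $G\mapsto\sum aGb$ is $G\mapsto\sum bGa$. Thus $dN^*(G)=(\xi_G,\eta_G)$, where
\[
\xi_G=(\beta_1+x\beta_2)G+\beta_2Gx,\qquad \eta_G=G(\alpha_1+\alpha_2y)+yG\alpha_2 .
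\]
Define self-transposed operators $\mathsf X_0G=G$, $\mathsf X_1G=\frac12(xG+Gx)$, $\mathsf X_2G=xGx$, and define $\mathsf Y_j$ in the same way with $y$. For an ordered biquadratic $Q=\sum q_{ij}x^iy^j$ put
\[
\Pi_Q(\xi,\eta)=\Bigl(\sum q_{ij}\mathsf X_i\mathsf Y_j\eta,\ -\sum q_{ij}\mathsf Y_j\mathsf X_i\xi\Bigr).
\]
Then $\Pi_Q^*=-\Pi_Q$.

\emph{Step 2: the basic identity.} We claim that, for a free variable $G$,
\begin{equation}\label{key}
\Pi_N\,dN^*(G)=\bigl([x,Z_NG],[y,Z_NG]\bigr)+V_N(NG)+V_N'(GN).
\end{equation}
Here $V_N,V_N'$ are operators that depend linearly on $N$, and
\[
Z_NG=-\tfrac14N_xGN_y-\tfrac18\sum_{i,j,k,l}(k-i)(l-j)\,n_{ij}n_{kl}\,y^{j+l-1}Gx^{i+k-1}.
\]
For $f=\sum_{i\le2}f_ix^i$ put $\hat f=\sum f_i\mathsf X_i$. Then
\begin{equation}\label{hat}
\hat f(T)=fT-\tfrac12[x,f'T]=Tf+\tfrac12[x,Tf'].
\end{equation}
The first component of the left side of \eqref{key} is $\sum_j\hat\alpha_j(\mathsf Y_j\eta_G)$. For $j=0,1,2$ one checks that
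\[
\mathsf Y_j\eta_G=\tfrac12y^jGN_y+\tfrac12\sum_l(l-j)\,y^{j+l-1}G\alpha_l+\tfrac j2\,y^{j-1}GN .
\]
Apply the first form of \eqref{hat} to the first summand and the second form to the second summand. The result is
\begin{equation}\label{first}
[x,Z_NG]+\tfrac12NGN_y+\tfrac12\hat\alpha_1(GN)+\hat\alpha_2(yGN).
\end{equation}
For the second component, write the same identity for the coefficients $n_{ji}$ and apply the anti-automorphism that interchanges $x,y$ and fixes $G$. The expression for $Z_NG$ is invariant under this operation. This proves \eqref{key}.

Let $E_Q$ be the derivation $\Pi_Q\,dN^*(N^{-1})$. For $G=N^{-1}$ the last three terms of \eqref{first} add up to $N_y-\frac14[x,N_{xy}]$. By the same symmetry,
\begin{equation}\label{EN}
E_N=D_N+[\,\cdot\,,Z],\qquad Z=Z_N(N^{-1})-\tfrac14N_{xy}.
\end{equation}

\emph{Step 3: the system.} By \eqref{key},
\[
dN\,\Pi_Q\,dQ^*(G)=[N,Z_QG]+dN\,V_Q(QG)+dN\,V_Q'(GQ).
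\]
Transpose this identity and evaluate it at $N^{-1}$. The first term gives $Z_Q^*[N^{-1},N]=0$. We obtain
\[
E_QQ=S_QQ+QS_Q',
\]
where $S_Q,S_Q'$ are rational and depend linearly on $Q$. Substitute $Q=M+\lambda N$ and compare the powers of $\lambda$, using \eqref{pol} and \eqref{EN}. With $W=S_N+Z$ and $E=E_M-D_M$, this gives
\begin{gather*}
S_N'-Z=-N^{-1}WN,\qquad EM=S_MM+MS_M',\\
EN=S_MN+NS_M'+WM-JWN .
\end{gather*}
Therefore $EJ=(EM-J\,EN)N^{-1}=[S_M-JW,J]$. So $D=-E+[S_M-JW,\cdot\,]$ annihilates $J$. In the scalar case $Dx=M_y-MN_y/N=Nh_y$, and similarly $Dy=-Nh_x$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}\label{s:T3}

Necessity is Proposition~\ref{P1}. Suppose now that the genus is one. Let $S\to\mathbb P^1$ be the relatively minimal model of $h$, with fibres $S_c$. Since $S$ is rational, it has at most one multiple fibre, and $K_S$ is numerically $-S_c/m$, where $m\ge1$ is the multiplicity of that fibre.

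The form $\Omega=du\wedge dv=dt\wedge dh$ has no horizontal zeros or poles. Hence $\dv\Omega=\sum k_cS_c$ with $\sum k_c=-1/m$. For finite $c$ we have $k_c\le0$, since otherwise $\Omega$ would vanish on the affine curve $h=c$. The line at infinity lies over $c=\infty$ and is a triple pole of $\Omega$. So $k_\infty<0$, and it follows that $\dv\Omega=-S_\infty/m$. If $S_\infty/m$ were smooth or of type $\mathrm I_k$, then $\Omega$ would have at most simple poles on every model. So $S_\infty$ is additive. Additive fibres are not multiple, and we conclude that
\begin{equation}\label{divO}
m=1,\qquad \dv\Omega=-S_\infty .
\end{equation}
Consequently $S$ has a section and is the blow-up of the nine base points of a cubic pencil.

Let $\MW\ne0$. We claim that the pencil has two distinct base points. Otherwise the exceptional curves form a chain of eight $(-2)$-curves and a section $p$. One fibre then has nine components, and the others are irreducible. The group $\MW$ is generated by $\ell-3p$, where $\ell$ is the class of a line, and $3\ell\sim9p$ on $\Gamma$. So $\MW=\mathbb Z/3$. Torsion embeds in the component group of an additive fibre, so $S_\infty$ is of type $\mathrm{IV}$ or $\mathrm{IV}^*$. These have three and seven components, a contradiction.

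Place two base points at $(1:0:0)$ and $(0:1:0)$. In affine coordinates $h=\bar M/\bar N$ with biquadratic $\bar M,\bar N$. The form $dx\wedge dy/\bar N$ has divisor $-S_\infty$, so after rescaling $\bar M$ and $\bar N$ it equals $\Omega$. Proposition~\ref{P2} gives a lift in the variables $x,y$.

It remains to return to $u,v$. By the Noether--Castelnuovo theorem, the Cremona group is generated by the affine maps and the involutions $(u^{-1},v)$ and $(u^{-1},u^{-1}v)$. The same formulas define automorphisms of $\cB$, and these carry the lift to the variables $u,v$. \qed

\section{Systems of $\Pa_6-\Pa_2$ type}\label{s:P}

\subsection{The elliptic surfaces}\label{s:surf}

Let $h$ be given by \eqref{h}, with $A,B$ coprime, $b_2^2\ne4a_3e$, and $z\ne0,1$ for $\Pa_6$. On the level $c$ we have $u_t^2=B^2-4A(eu-c)$, so $dt$ is holomorphic. The level curves have the following places $p_j$ at infinity: two places $p_\pm$ over $u=\infty$, and one over each distinct root of $A$. If $\deg A=3$, then $uv=\rho$ at $p_+$ and $uv=\rho'$ at $p_-$. We put $\sigma=\rho-\rho'$.

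The residues $\theta_j$ of $v\,du$ at the $p_j$ do not depend on $c$, and their sum is zero. We call the parameters \emph{generic} if, in addition to the conditions above, every integer linear relation between the $\theta_j$ is a multiple of this one. We assume this from now on.

By the residue theorem, all curves $h=c$ are irreducible. So the generic affine curve has no non-constant units, and the differences $p_i-p_j$ satisfy only the trivial relations in $\MW$. They generate $\MW$, since $\C[u,v]$ is factorial. The fibres $S_\infty$ are known \cite[Theorem 7]{Nak}. By the Shioda--Tate formula the other fibres are irreducible, and \cite{OSh} gives the lattices:
\[
\begin{array}{l|ccccc}
&\Pa_6&\Pa_5&\Pa_4&\Pa_3'&\Pa_2\\\hline
S_\infty&\mathrm I_0^*&\mathrm I_1^*&\mathrm{IV}^*&\mathrm I_2^*&\mathrm{III}^*\\
\MW&D_4^*&A_3^*&A_2^*&A_1^*\oplus A_1^*&A_1^*\\
\#\{0<\text{height}<2\}&24&14&6&8&2\\
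\#\{\text{height}=2\}&24&12&6&4&2
\end{array}
\]
We use two more known facts. By the height formula, a section disjoint from the zero section has height at most $2$. In Okamoto's description \cite{O79}, the $p_j$ are disjoint $(-1)$-curves, and for $\deg A=3$ the curves $p_\pm$ meet the same component of $S_\infty$. In that case, for $n=\sum n_jp_j$ of degree zero,
\begin{equation}\label{pair}
\langle p_+-p_-,n\rangle=n_+-n_- .
\end{equation}

Let $(D,J)$ be a lift with polynomial $D$. Then $\omega$ is a polynomial, so $n$ is supported on the $p_j$ and is determined by the type. The functions with at most simple poles at the $p_j$ are spanned by $1$, $u$ and $Av/(u-\zeta)$, where $A(\zeta)=0$. Their residues do not depend on $c$. Hence $r$ in \eqref{om} can be taken to be a combination of these functions with constant coefficients. The polynomial $h_0-h_1$ is irreducible, so it divides $\omega-r(P_0)+r(P_1)$.

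\begin{lemma}\label{L2}
Let $\mathbb G$ be a connected commutative algebraic group with an invariant vector field $Y$. For all but countably many $c$, every closed subvariety of $S_c\times\mathbb G$ that is invariant under $\partial_t+Y$ has the form $S_c\times W$.
\end{lemma}

\begin{proof}
Such a subvariety is stable under the Zariski closure $\mathbb H$ of the one-parameter subgroup. It suffices to show that $\mathbb H\supset S_c$. The projection $\mathbb G'$ of $\mathbb H$ to $\mathbb G$ does not depend on $c$. If $T=\mathbb H\cap S_c$ is finite, then $\mathbb H$ defines a homomorphism $\mathbb G'\to S_c/T$ that takes $Y$ to $\partial_t$. The group $\mathbb G'$ has only countably many elliptic quotients, so the periods of $dt$ on $S_c$ then lie in a fixed countable set. The periods are holomorphic in $c$. They are not all constant, because the monodromy around $S_\infty$ is non-trivial.
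\end{proof}

\subsection{Systems of arbitrary degree}

\begin{proposition}\label{P3}
The type $a$ of a lift with polynomial $D$ has height at most $2$.
\end{proposition}

\begin{proof}
We show that $a$ is disjoint from the zero section $O$.

\emph{Step 1: regularity.} Choose $J_0\in\cA$ with $\bar J_0=h$, and put $\psi=(J-J_0)^{[1]}$. We claim that $\psi$ is a polynomial. By Lemma~\ref{L1}, $(X+\omega)\psi=-(DJ_0)^{[1]}$ is a polynomial, so the polar divisor of $\psi$ is $X$-invariant. The hypersurface $u_0=u_1$ is not invariant. Thus a polar component has the form $h_0=c_0$ or $h_1=c_0$. The two cases are symmetric, and we take the first.

Let $\chi\ne0$ be the leading coefficient of $\psi$ in powers of $h_0-c_0$. It satisfies $(X+\omega)\chi=0$, so its divisor in the affine part is invariant. Apply Lemma~\ref{L2}, with $\mathbb G$ the smooth locus of $S_{c_0}$. For very general $c$ and general $P_0$, the function $\chi(P_0,\cdot)$ is a unit on the affine curve $h=c$, and hence a constant. Therefore $\omega=-X\chi/\chi$, restricted to $h_0=c_0$, depends on $P_1$ only through $h_1$. On $h_0=h_1=c_0$ this contradicts \eqref{om}. Indeed, $r$ is non-constant and has degree at most one in $v$, so it is not constant on any level curve.

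\emph{Step 2: finite fibres.} By Step 1, $(u_0-u_1)J^{[1]}=\partial_vJ_0+(u_0-u_1)\psi$ is a polynomial, and it equals $h_v$ on the diagonal. It vanishes on the closure of the graph $\Sigma$. If $a$ met $O$ over a finite $c_0$, this closure would contain the diagonal of the curve $h=c_0$. But $h_v$ does not vanish identically on that curve.

\emph{Step 3: the fibre at infinity.} Suppose that $a$ and $O$ meet on $S_\infty$. Remove from both sections the discs $|c|>1/\varepsilon$, and join the two boundary circles by a thin annulus. This gives a $2$-cycle in $S\setminus S_\infty$ of class $a-O$. By \eqref{divO}, the integral of $\Omega$ over it tends to zero with $\varepsilon$. It does not depend on $\varepsilon$, so it is zero.

On $S\setminus S_\infty$ we have $\Omega=-d(v\,du)$, and $v\,du$ has poles only on the $p_j$. Stokes' formula gives
\[
\sum_j\theta_j\,(a-O)\cdot p_j=0 .
\]
By genericity all the integers $(a-O)\cdot p_j$ are equal. The class $a-O$ is orthogonal to all fibre components, so $\langle a,p_i-p_j\rangle=-(a-O)\cdot(p_i-p_j)=0$ for all $i,j$. Hence $a=0$, contrary to Proposition~\ref{P1}.
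\end{proof}

\subsection{Standard systems}

For a standard system $\omega$ has degree at most one in $v_0,v_1$. Since $h_0-h_1$ has degree two, $\omega=r(P_0)-r(P_1)$ identically. The operator in Lemma~\ref{L1}(a) is then
\[
\mathcal L_k=X+r(P_0)-r(P_k).
\]

\begin{lemma}\label{L3}
For $k\ge1$, the operator $\mathcal L_k$ has zero kernel on rational functions. Consequently, a standard system has at most one Okamoto integral.
\end{lemma}

\begin{proof}
Let $\mathcal L_k\psi=0$ with $\psi\ne0$. Restrict $\psi$ to $S_c\times\mathbb G$, where $\mathbb G$ is a product of $k$ general fibres and $c$ is very general. The divisor of $\psi$ in the affine part is invariant. By Lemma~\ref{L2}, $\psi$ has no zeros or poles as a function of $P_0$ except at the $p_j$. The residues of $X\psi/\psi$ show that its divisor in $P_0$ is $-n$. This is impossible, because $[n]\ne0$.

If two Okamoto integrals differ, then by Lemma~\ref{L1}(c) their difference has a first non-zero coefficient. That coefficient lies in the kernel of some $\mathcal L_k$.
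\end{proof}

Along a scalar trajectory $P_i(t)$ put $g_i=\exp\int r(P_i)\,dt$. This function is meromorphic in $t\in\C$ and has order $n_j$ at $p_j$. The periods multiply it by constants. We have
\begin{equation}\label{exact}
(\mathcal L_k\psi)\,g_0/g_k=\frac{d}{dt}\,(\psi\,g_0/g_k),
\end{equation}
so the left side has no residues in $t$.

\begin{lemma}\label{L4}
{\rm(a)} Let $\Phi(u_0,u_1)\ne0$ be a polynomial such that $\Phi g_0/g_1$ has no residues for general pairs of trajectories. Then $\Phi$ depends on both variables. If $\deg A=3$, then
\[
\deg_{u_0}\Phi\le\max(n_+,n_-),\qquad \deg_{u_1}\Phi\le\max(-n_+,-n_-).
\]
{\rm(b)} Let $\deg A=3$. If a polynomial $\Phi(u_0,u_1,u_2)$ has no residues for general triples of trajectories with $h_0=h_2$, then it does not depend on $u_0$.
\end{lemma}

\begin{proof}
(a) The two variables are interchanged by $n\mapsto-n$, so we treat $u_0$. Suppose that $\Phi=\Phi(u_0)$. If $\Phi(u_0)g_0$ had a pole, then taking the residue there and shifting the second trajectory in time would give a linear differential equation with constant coefficients for $1/g_1$. This is impossible, because $1/g_1$ has poles. So $\Phi(u_0)g_0$ is entire. Its divisor on the elliptic curve has degree zero and is therefore zero. Then $n=-\dv\Phi(u)$ is principal, a contradiction.

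Now let $\deg A=3$ and $d=\deg_{u_0}\Phi$, and let $\Phi_d$ be the leading coefficient. Let $P_0(t)$ lie on the level $c$ and pass through $p_+$ at $t=0$. Put $x=u_0v_0$, $s=c/u_0$ and $\tau=ct$. The function $h_0-u_0(x-\rho)(x-\rho')$ is a polynomial in $x$ and $1/u_0$, so the equations of motion become
\[
x_\tau=-1+O(1/c),\qquad s_\tau=\rho+\rho'-2x+O(s/c).
\]
As $c\to\infty$ we get $x\to\rho-\tau$ and $s\to\tau(\tau-\sigma)$. Also $r/c=l(x)/s+O(1/c)$ with $l$ linear, and the limit of $r\,dt$ has residues $n_+$ and $n_-$ at $\tau=0$ and $\tau=\sigma$. So, after normalization, $g_0\to\tau^{n_+}(\tau-\sigma)^{n_-}$. A fixed trajectory $P_1$ becomes constant in the variable $\tau$.

By continuity, the integral of $c^{-d}\Phi g_0/g_1$ over a small circle around $\tau=0$ is zero. In the limit,
\[
\Phi_d(u_1)\operatorname*{res}_{\tau=0}\tau^{n_+-d}(\tau-\sigma)^{n_--d}=0 .
\]
This residue is non-zero if both exponents are negative. Hence $d\le\max(n_+,n_-)$.

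(b) Take the same limit with $n=0$, and let $P_2$ lie on the level $c$ with $u_2(0)$ fixed. Since $du_2/dt=O(\sqrt c)$, the function $u_2$ also becomes constant in $\tau$. We obtain $d\le0$.
\end{proof}

\begin{proposition}\label{P4}
Each type belongs to at most one standard system with an Okamoto integral. The only exceptions are the types $\pm(p_+-p_-)$ for $\Pa_6$ and $\Pa_5$, each of which belongs to at most two.
\end{proposition}

\begin{proof}
Let $(D,J)$ and $(\tilde D,\tilde J)$ be lifts of the same type with standard systems, and put $E=\tilde D-D$. The two systems have the same $\omega$, so
\[
0=(EC)^{[1]}=(v_1-v_0)(Eu)^{[1]}-(u_1-u_0)(Ev)^{[1]}.
\]
Hence $(Eu)^{[1]}=(u_1-u_0)\gamma$ and $(Ev)^{[1]}=(v_1-v_0)\gamma$ for a polynomial $\gamma$. The bounds on the degrees in $v$ show that $\gamma=\sum\gamma_{ij}u_0^iu_1^j$ and that
\[
E=\Bigl[\sum\gamma_{ij}u^iCu^j,\,\cdot\,\Bigr]+E',\qquad E'u=0,\quad E'v=\sum\delta_{ijk}u^iCu^jCu^k .
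\]
Put $\delta=\sum\delta_{ijk}u_0^iu_1^ju_2^k$. For $\Pa_4,\Pa_3',\Pa_2$, the definition of a standard system forces $\delta=0$ and $\gamma=\mathrm{const}$.

The equality $\tilde D(\tilde J-J)=-EJ$ gives $\mathcal L_1(\tilde J-J)^{[1]}=(h_0-h_1)\gamma$. By \eqref{exact}, $\gamma g_0/g_1$ has no residues.

\emph{Case 1: $\gamma=0$.} By Lemma~\ref{L3}, $\tilde J-J\in I_2$. By Lemma~\ref{L1}, the function $\psi=(\tilde J-J)^{[2]}$ satisfies
\[
\mathcal L_2\psi=-\delta\,\partial_vJ(P_0,P_2).
\]
Restrict this to $h_0=h_2$ and use \eqref{phi}. We get $X\bigl(\psi/\varphi(P_0,P_2)\bigr)=-(u_0-u_2)\delta$. Lemma~\ref{L4}(b) gives $\delta=0$, so $\tilde D=D$.

\emph{Case 2: $\gamma\ne0$.} By Lemma~\ref{L4}(a), $\gamma$ depends on both variables. So $\deg A=3$, and one of $n_\pm$ is positive while the other is negative. Now \eqref{pair}, Proposition~\ref{P3} and the Cauchy--Schwarz inequality give $n=\pm(p_+-p_-)$. Interchanging $\rho$ and $\rho'$ if necessary, we may assume that $n=p_+-p_-$, that is, $r=-\sigma u$.

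It remains to count the systems $\tilde D$ of this type. As $D$ we take the system $D_H+[uK,\cdot\,]$ from Appendix~\ref{app}, where $K=C-\sigma$. By Lemma~\ref{L4}(a), $\gamma$ has degree at most one in each variable. The function $(u_0-u_1)g_0/g_1$ is a derivative. After subtracting a multiple $\lambda(u_0-u_1)$, we are therefore left with a polynomial $\gamma_0+\gamma_1u_0+\gamma_2u_0u_1$ that satisfies the same residue condition.

At $p_-$ the function $u_0g_0$ has a double pole, and $(1/g_1)_t=\sigma u_1/g_1$. So the residue at $p_-$, multiplied by $g_1$, is a non-zero multiple of $\gamma_2h_v(P_1)$ plus a function of $u_1$ alone. Hence $\gamma_2=0$, and Lemma~\ref{L4}(a) gives $\gamma_0=\gamma_1=0$. Thus
\[
\tilde D=D_H+[R,\cdot\,]+E',\qquad R=uK+\lambda[u,C].
\]

Put $f=1+\lambda C/\sigma$. Since $D_Hf=0$, the rational system $D_f=D_H+[fuKf^{-1},\cdot\,]$ has the Okamoto integral $J_f=fJf^{-1}$. Expanding $f^{-1}$, we find
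\[
R-fuKf^{-1}\equiv\mu\,(uC^2-CuC)\pmod{I_3},\qquad \mu=\lambda(1+\lambda)/\sigma .
\]
Compare $\tilde D$ with $D_f$ as in Case 1. We get $\tilde J-J_f\in I_2$, and its second coefficient $\psi$ satisfies
\[
\mathcal L_2\psi=-\delta\,\partial_vJ_f(P_0,P_2)+\mu\,(u_0-u_1)(h_0-h_2).
\]
Restriction to $h_0=h_2$ again gives $\delta=0$. Then \eqref{exact}, taken at a pole of $u_1$, gives $\mu=0$. So $R=uK$ or $R=Ku$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
By Propositions~\ref{P3} and~\ref{P4} and the table in Section~\ref{s:surf}, there are at most $50,28,12,12,4$ standard systems with an Okamoto integral.

The lists in \cite[Appendix A]{BS1} give $24,14,6,8,2$ distinct standard systems with polynomial integrals. Here each of the six $\Pa_6$ and four $\Pa_5$ systems in Cases 1 and 4 of that paper counts twice. In those cases the symbol $\kappa_3$ stands for $\pm\sigma$, and the two signs give different systems with the same scalar reduction.

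Appendix~\ref{app} gives $26,14,6,4,2$ distinct standard systems with non-polynomial integrals. By Lemma~\ref{L3} the two collections are disjoint. Together they attain the upper bound. So there are no other systems, and every non-zero element of height at most $2$ occurs as a type.
\end{proof}

\section{Conclusion}

For generic parameters, the polynomial lists of \cite{BS1} remain complete when the degree of the integral is arbitrary. Rational integrals add finitely many standard systems, and the Mordell--Weil lattice accounts for their number. The following questions are not settled here:
\begin{itemize}
\item Do further systems with rational integrals appear for non-generic parameters?
\item Can a polynomial system that is not standard have a polynomial Okamoto integral different from those of \cite{BS1}?
\item Which Hamiltonians in Theorem~\ref{T3} have polynomial lifts?
\end{itemize}

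\appendix
\section{Systems with non-polynomial Okamoto integrals}\label{app}

\subsection{The list}

Let $D_H$ be the Hamiltonian system with
\[
H=\tr\bigl(a_3u^2vuv+\tfrac13a_2(u^2v^2+2uvuv)+a_1uv^2+a_0v^2+Bv+eu\bigr).
\]
It conserves $C$, and the form of $H$ is preserved by shifts of $u$. We list pairs $(R,J)$ such that
\begin{equation}\label{RJ}
D_HJ=[J,R].
\end{equation}
The system is $D=D_H+[R,\cdot\,]$. In each case $\bar J$ is a non-constant affine function of $h$, so rescaling $J$ and adding a constant gives the Okamoto integral. Each pair $(R,J)$ is accompanied by the pair $(-R^T,J^T)$, where $T$ reverses the order of all products.

\paragraph{Types $\Pa_6$ and $\Pa_5$.} Shift $u$ so that $A=u^3+a_1u+a_0$. Then $B=-(\rho+\rho')u^2+b_1u+b_0$ and $e=\rho\rho'$. For a simple root $\zeta$ of $A$ put
\[
U=u-\zeta,\qquad A_\zeta=A/U,\qquad \theta=-B(\zeta)/A'(\zeta),\qquad L=(B+\theta A_\zeta)/U .
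\]
Both $A_\zeta$ and $L$ are polynomials in $u$. Put also
\[
W=(vu-\rho')u(uv-\rho)+a_1vuv+a_0v^2+b_1(uv-\rho)+b_0v .
\]
For both orderings of $\rho,\rho'$ and every simple root $\zeta$, the pairs are
\begin{align*}
R_1&=u(C-\sigma), & J_1&=(C-\sigma)^{-1}W,\\
R_2&=2vu^2+uvu+a_1v-(2\rho+\rho')u, & J_2&=v(C+\rho')^{-1}(vA+B)+\rho u,\\
R_3&=UvU+\zeta C-A'(\zeta)v-\rho u, & J_3&=(Uv-\theta)(C+\rho'-\theta)^{-1}(vA_\zeta+L)+(\rho-\theta)u,\\
R_4&=uC-2A_\zeta v+(\rho+\rho')u, & J_4&=U(C-\theta)^{-1}(vA_\zeta v+Lv+e)+A_\zeta v .
\end{align*}
With transposes this gives $4+4+12+6=26$ systems of type $\Pa_6$ and $4+4+4+2=14$ of type $\Pa_5$. They are distinguished by $\bar R$ modulo constants, except for $u(C\mp\sigma)$ and $(C\mp\sigma)u$. These differ by the non-central element $[u,C]$.

\begin{example}
In the original variables, $R_1$ gives the $\Pa_6$ system
\begin{align*}
u_t&=3u^2vu-u^3v-2(1+z)uvu+z(uv+vu)+B(u),\\
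v_t&=u^2v^2-2uvuv-2vu^2v+2(1+z)vuv-zv^2+2\rho'uv+2\rho vu-(\kappa_2+\kappa_4z)v+\kappa_3 .
\end{align*}
\end{example}

\paragraph{Types $\Pa_4$, $\Pa_3'$ and $\Pa_2$.} With $\rho'=-e/b_2$, the basic pair is
\begin{equation}\label{low}
R=\tfrac13a_2(5vu+uv)+a_1v+2b_2u,\qquad J=\rho'\,v(C+\rho')^{-1}(vA+B)+eu .
\end{equation}
Further pairs are obtained from it by $(u,v)\mapsto(-v,\,u-v+2z)$ for $\Pa_4$ and by $v\mapsto v+\kappa_2$ for $\Pa_3'$. These canonical maps preserve the form of $H$ and change only the $\kappa_i$. Up to constants and transposes, the elements $R$ are
\[
\Pa_4:\ v-2u,\ \ u+v,\ \ u-2v;\qquad
\Pa_3':\ \tfrac13(5vu+uv)+2\kappa_2u,\ \ \tfrac13(5vu+uv);\qquad \Pa_2:\ -2u .
\]
With transposes we get $6$, $4$ and $2$ distinct standard systems.

None of the listed integrals is a polynomial. Indeed, substitute $(u+\alpha,v+\beta)$ with scalars $\alpha,\beta$ into $J_1,\dots,J_4$ or \eqref{low}. The coefficient of $\alpha^{\deg A}\beta^2$ is a non-zero multiple of $(C+\mathrm{const})^{-1}$, which does not lie in $\cA$.

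\subsection{Verification}

\paragraph{The pair $(R_1,J_1)$.} Put $p=uv$, $q=vu$, $y=p-\rho$ and $w=q-\rho'$. Then $K=C-\sigma=y-w$. Write $D_H=D_3+D'$ with $D'=a_1D_1+a_0D_0+b_1E_1+b_0E_0$. The derivations $D_1,D_0,E_1,E_0$ send $(u,v)$ to $(p+q,-v^2)$, $(2v,0)$, $(u,-v)$, $(1,0)$ respectively, and
\[
D_3u=u(y+w)u,\qquad D_3v=-(yp+qw+wy),\qquad D_3y=D_3w=-yuw .
\]
Let $\nabla F=D_3F+KuF-FuK$. Using $vp=qv$, we find $\nabla(wuy)=0$ and
\begin{align*}
-\nabla y&=wuy=E_1(wuy), & -\nabla(vuv)&=q^2y+w(p+q)y+wp^2=D_1(wuy),\\
-\nabla v&=qy+wy+wp=E_0(wuy), & -\nabla(v^2)&=2(vqy+wvy+wpv)=D_0(wuy).
\end{align*}
Also $D'(a_1vuv+a_0v^2+b_1y+b_0v)=0$. Adding these identities gives $D_HW=WuK-KuW$. This is \eqref{RJ} for $J_1=K^{-1}W$.

\paragraph{Transformations.} We use the autonomous versions of two known B\"acklund transformations of matrix $\Pa_6$ \cite{BGS}:
\begin{align*}
s&:\ \tilde u=u-\rho v^{-1}, & \tilde B&=B+\rho A', & \{\tilde\rho,\tilde\rho'\}&=\{-\rho,\ \rho'-\rho\}, & \tilde\theta&=\theta-\rho;\\
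s_\zeta&:\ \tilde v=v-\theta U^{-1}, & \tilde B&=B+2\theta A_\zeta, & (\tilde\rho,\tilde\rho')&=(\rho-\theta,\ \rho'-\theta), & \tilde\theta&=-\theta .
\end{align*}
Both are canonical, preserve $C$, and preserve $H$ up to a constant. For $s$ this follows from $\tr\tilde u\,p(p-\rho')=\tr u(p-\rho)(p-\rho')$. For $s_\zeta$ the new terms are at most linear in $v$, so the computation is the scalar one. Hence both carry solutions of \eqref{RJ} to solutions. So does the conjugation
\[
(R,J)\mapsto\bigl((fR-D_Hf)f^{-1},\ fJf^{-1}\bigr).
\]
Below, a tilde denotes an expression in the transformed variables and parameters. Additive constants in $R$ and $J$ are ignored.

\paragraph{The pair $(R_2,J_2)$.} Apply $s$ with $\tilde\rho=-\rho$, so that $\tilde K=C+\rho'$. Then
\begin{align*}
v\tilde R_1-D_Hv&=2qp+p^2-(2\rho+\rho')p+a_1v^2+b_1v,\\
\tilde Wv^{-1}&=vA+B+\rho\tilde Kv^{-1}u .
\end{align*}
Conjugation by $f=v$ gives $(R_2,J_2)$.

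\paragraph{The pair $(R_3,J_3)$.} Apply $s_\zeta$. Then $\tilde vA+\tilde B=(vA_\zeta+L)U$, so $U\tilde J_2U^{-1}=J_3$. Moreover,
\begin{align*}
\tilde R_2&=2vU^2+UvU+\zeta(5vU+Uv)+A'(\zeta)v-(2\rho+\rho')u+B(\zeta)U^{-1},\\
D_HU&=U^2vU+UvU^2+\zeta(U^2v+4UvU+vU^2)+A'(\zeta)(Uv+vU)+B .
\end{align*}
Hence $(U\tilde R_2-D_HU)U^{-1}=R_3$.

\paragraph{The pair $(R_4,J_4)$.} Apply $s$ with $\tilde\rho'=-\rho$. The denominator of $\tilde J_3$ is $C-\theta$, and
\begin{gather*}
\tilde R_3=UvU+\zeta C-A'(\zeta)v-(\rho+\rho')u+ev^{-1},\qquad \tilde Uv-\tilde\theta=vU+(C-\theta),\\
(v\tilde A_\zeta+\tilde L)v=vA_\zeta v+Lv+e+\rho(C-\theta).
\end{gather*}
Conjugation by $f=v^{-1}$ gives $v^{-1}(\tilde R_3v+D_Hv)=R_4$ and $v^{-1}\tilde J_3v=J_4$.

\paragraph{The pair \eqref{low}.} Undo the shift of $u$ in $(R_2,\rho'J_2)$ and rescale $h$. This proves \eqref{RJ} for $J$ as in \eqref{low} and
\[
R=a_3(2vu^2+uvu)+\tfrac13a_2(5vu+uv)+a_1v+(2b_2+a_3\rho')u,\qquad e=-a_3\rho'^2-b_2\rho',
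\]
for general $a_i,b_i,\rho'$. The identity is polynomial in the $a_i$ and $b_i$, so it also holds for $a_3=0$.

\end{document}
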